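\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Even pairs and quadratic Gr\"obner bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ohsugi, Shibata and Tsuchiya proved that the toric ideal of the stable set polytope is generated by quadratic binomials for Meyniel graphs, and has a squarefree quadratic initial ideal for perfectly orderable graphs and clique separable graphs. We give a short, self-contained proof. The stable sets are ordered by a process that deletes vertices and contracts even pairs. A single Kempe switching then shows that the associated reverse lexicographic initial ideal is quadratic. The argument also gives a squarefree quadratic initial ideal for every Meyniel graph.
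\end{abstract}

\maketitle

\section*{Introduction}

A finite simple graph is \emph{perfect} if chromatic number and clique number agree on all of its induced subgraphs. Two non-adjacent vertices form an \emph{even pair} if no induced path of odd length joins them. To \emph{contract} the pair is to merge it into one vertex, which inherits the neighbors of both. Bertschi \cite{Ber} called a graph \emph{perfectly contractile} if each induced subgraph can be reduced to a clique by such contractions. These graphs are perfect, and they include
\begin{itemize}
\item Meyniel graphs;
\item perfectly orderable graphs;
\item clique separable graphs.
\end{itemize}
Induced cycles with at least five vertices are called \emph{holes}, and their complements \emph{antiholes}. An \emph{odd stretcher} consists of two disjoint triangles joined by three disjoint paths of odd length, with no further edges. Everett and Reed conjectured that excluding odd holes, antiholes and odd stretchers characterizes perfect contractility. A recent preprint \cite{OT2} gives counterexamples. The present paper concerns an algebraic analogue of that conjecture.

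Let $G$ be a graph on $V=\{1,\dots,n\}$ and let $K$ be a field. A set of pairwise non-adjacent vertices, possibly empty, is \emph{stable}. Let $K[\mathbf x]$ be the polynomial ring with one variable $x_S$ for each stable set $S$. The \emph{toric ideal} $I_G$ of the stable set polytope of $G$ is the kernel of
\[
\pi\colon K[\mathbf x]\to K[t_1,\dots,t_n,s],\qquad x_S\mapsto s\prod_{i\in S}t_i .
\]
An initial ideal is \emph{squarefree quadratic} if it is generated by products of two distinct variables. If $I_G$ has such an initial ideal, then quadratic binomials generate $I_G$. Ohsugi, Shibata and Tsuchiya proposed the following.

\begin{Conjecture}[\cite{OST}]\label{conj}
For a perfect graph $G$, quadratic binomials generate $I_G$ exactly when no induced subgraph of $G$ is an odd hole, an antihole or an odd stretcher.
\end{Conjecture}

Their main theorem confirms this for the three classes above. For Meyniel graphs they obtain quadratic generation by rewriting binomials along a coloring algorithm of Hertz \cite{Her}, whose properties they quote. For perfectly orderable graphs they obtain a squarefree quadratic initial ideal, using strong perfection \cite{Chv} and the facet description of stable set polytopes of perfect graphs. A gluing theorem from \cite{EN} carries this over to clique separable graphs. Later, Ohsugi and Tsuchiya \cite{OT} gave a common proof of quadratic generation for the first two classes. It combines a criterion in terms of colorings of replication graphs with the perfect contractility of these classes and a theorem of Bertschi on Kempe equivalence. It does not produce Gr\"obner bases.

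We prove the main theorem of \cite{OST} in a stronger form.

\begin{Theorem}\label{main}
The ideal $I_G$ has a squarefree quadratic initial ideal if $G$ is
\begin{itemize}
\item a Meyniel graph {\rm (Theorem~\ref{thm:meyniel});}
\item a perfectly orderable graph {\rm (Theorem~\ref{thm:po});} or
\item a clique separable graph {\rm (Theorem~\ref{thm:cs}).}
\end{itemize}
In particular, Conjecture~\ref{conj} holds for these graphs.
\end{Theorem}

The new ingredient is Theorem~\ref{criterion}, which turns a rule for choosing even pairs into a monomial order with a quadratic initial ideal. It covers the first two classes at once. Strong perfection, polyhedral results and replication are not needed. For Meyniel graphs, we have found only quadratic generation in the literature.

The other ingredients are known, and they are credited where they appear. We include short proofs of all of them, in particular of Hertz's theorem and the gluing theorem, so that the proof of Theorem~\ref{main} rests only on the basic facts about initial ideals.

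\section{A necessary condition and a sufficient condition}

The \emph{members} of a monomial $u\in K[\mathbf x]$ are the stable sets $S$ such that $x_S$ divides $u$, counted with multiplicity. The \emph{fiber} of $u$ is the set of monomials $v$ with $\pi(v)=\pi(u)$. Thus two monomials lie in the same fiber when they have the same degree and their members cover each vertex equally often. Differences of such monomials span $I_G$. Hence, for any monomial order, $u\in\ini(I_G)$ if and only if $u$ is not the least monomial of its fiber. We write $G[W]$ for the subgraph induced on $W$, and $\sd$ for symmetric difference.

We first recall the necessary condition, with the binomials used in \cite{MOS,OST}. Since a perfect graph has no odd hole and no odd antihole, it shows that the last sentence of Theorem~\ref{main} follows from the first. It is not used elsewhere.

\begin{Proposition}[\cite{MOS,OST}]\label{necessary}
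If $G$ has an even antihole or an odd stretcher as an induced subgraph, then quadratic binomials do not generate $I_G$.
\end{Proposition}

\begin{proof}
If $G[S\sd T]$ is connected, then its bipartition is unique, so $x_Sx_T$ is alone in its fiber. It therefore suffices to find monomials $u\ne v$ in one fiber such that any two members of $u$ have connected symmetric difference. Indeed, $u$ then occurs in no multiple of a quadratic binomial of $I_G$.

For an even antihole, let $u$ and $v$ be given by the two perfect matchings of the complementary cycle. Two members of $u$ together induce a path or a cycle on four vertices.

For an odd stretcher with paths $P_k$ $(k\in\mathbb Z/3\mathbb Z)$, number the vertices of each path $1,2,\dots$, starting at the same triangle. Let $O_k$ and $E_k$ be the sets of odd and even vertices of $P_k$, and let $E'_k$ be $E_k$ without its last vertex. Let $u$ have the members $S_k=O_k\cup E_{k+1}\cup E'_{k+2}$, and let $v$ have the members $O_k\cup E'_{k+1}\cup E_{k+2}$. Then $S_k\sd S_{k+1}$ consists of $P_k$ without its last vertex, all of $P_{k+1}$, and the last vertex of $P_{k+2}$. This set is connected.
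\end{proof}

We now turn to the sufficient condition. A \emph{state} is a pair $(A,D)$ of disjoint subsets of $V$ with $A$ stable. Let $H(A,D)$ be the graph obtained from $G[V\setminus(A\cup D)]$ by adding a vertex $a$ adjacent to those vertices that have a neighbor in $A$. The vertices of $V\setminus(A\cup D)$ not adjacent to $a$ are called \emph{free}.

A \emph{rule} selects a free vertex $w$ at each state that has one. A \emph{run} of the rule starts at $(\emptyset,\emptyset)$ and, as long as there is a free vertex, makes one of two moves:
\begin{itemize}
\item \emph{accept} $w$, that is, add it to $A$; this contracts $\{a,w\}$ in $H(A,D)$;
\item \emph{reject} $w$, that is, add it to $D$; this deletes $w$ from $H(A,D)$.
\end{itemize}
The rule is \emph{even} if $\{a,w\}$ is an even pair of $H(A,D)$ at every step of every run.

Each stable set $S$ has its own run, which accepts $w$ exactly when $w\in S$. Throughout this run, $A\subset S$ and $D\cap S=\emptyset$. At the end, each vertex outside $A$ lies in $D$ or has a neighbor in $A$, so $A=S$. Hence distinct stable sets have distinct runs, and we may order them lexicographically: $S\prec T$ if, at the first step where their runs differ, the run of $S$ accepts.

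Let $<_{\rm rev}$ be the reverse lexicographic order in which $x_S<_{\rm rev}x_T$ for $S\prec T$. Of two coprime monomials of the same degree, the smaller is thus the one that contains the smallest variable occurring in either.

\begin{Theorem}\label{criterion}
For an even rule, the initial ideal of $I_G$ with respect to $<_{\rm rev}$ is squarefree quadratic.
\end{Theorem}

\begin{proof}
Let $u$ be a minimal monomial generator of the initial ideal, and let $v$ be a smaller monomial in its fiber. By minimality, $u$ and $v$ are coprime. Let $S$ be the $\prec$-first member of $u$. Some member of $v$ precedes $S$, and so contains a vertex rejected in the run of $S$. This vertex also lies in a member of $u$.

Let $w$ be the first vertex rejected in the run of $S$ that lies in some member $T$ of $u$, and let $(A,D)$ be the state at which $w$ is selected. Then
\[
A\subset S,\qquad D\cap(S\cup T)=\emptyset,\qquad w\in T\setminus S,\qquad S\prec T.
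\]
Let $B$ be the vertex set of the component of $G[S\cup T]$ containing $w$. Every edge of $G[S\cup T]$ joins $S\setminus T$ to $T\setminus S$, so $B\subset S\sd T$. If $B$ met $A$, then a shortest path in $G[B]$ from $w$ to $A$ would have odd length. Replacing its last vertex by $a$ would give an induced path of $H(A,D)$, which is impossible for an even rule. Hence $B\cap A=\emptyset$.

The sets $S'=S\sd B$ and $T'=T\sd B$ are stable, and $x_{S'}x_{T'}$ lies in the fiber of $x_Sx_T$. Since $S'$ contains $A\cup\{w\}$ and avoids $D$, its run reaches $(A,D)$ and accepts $w$. Thus $S'\prec S\prec T$, and so $x_{S'}x_{T'}<_{\rm rev}x_Sx_T$. Therefore $x_Sx_T$ lies in the initial ideal, and $u=x_Sx_T$ by minimality.
\end{proof}

\begin{Remark}
The passage from $(S,T)$ to $(S',T')$ is a Kempe switching. Its use at an even pair is classical \cite{Ber}, and it also appears in the proof of \cite[Theorem~2.2]{OST}. There the contractions are chosen in a subgraph that depends on the binomial under consideration. Allowing rejections puts the choices for all binomials into one decision tree, and this is what yields a monomial order.
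\end{Remark}

\section{Quadratic Gr\"obner bases for Meyniel graphs}

In a \emph{Meyniel} graph, each odd cycle other than a triangle has two or more chords. Following Hertz \cite{Her}, we consider a weaker condition on a graph $H$ with a distinguished vertex $a$:
\begin{itemize}
\item[$(*)$] Each odd cycle other than a triangle has two or more chords, or has a chord incident with $a$.
\end{itemize}
Such graphs are known as quasi-Meyniel graphs \cite{FV}. The next lemma is a form of a lemma of Meyniel \cite{Mey}.

\begin{Lemma}\label{path}
Assume $(*)$. Let $P$ be an induced path that does not have $a$ as an inner vertex. Let $z\neq a$ be a vertex outside $P$ that is adjacent to both ends of $P$. If $P$ has odd length, or if $z$ is adjacent to both ends of some edge of $P$, then $z$ is adjacent to every vertex of $P$.
\end{Lemma}

\begin{proof}
The neighbors of $z$ cut $P$ into segments. Each segment forms a chordless cycle with $z$, so its length is $1$ or even. Under either hypothesis, some segment has length $1$. If not all do, then a segment of length $1$ lies next to an even one. Together with $z$, these two form an odd cycle of length at least $5$ whose only chord joins $z$ to an inner vertex of $P$. This contradicts $(*)$.
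\end{proof}

The following result is due to Hertz. Odd paths with at most one chord are the usual tool for results of this kind; compare the bad paths of \cite{CELM}. Lemma~\ref{path} lets us avoid a case analysis on the position of the chord.

\begin{Proposition}[\cite{Her}]\label{hertz}
Assume $(*)$. Among the vertices distinct from and non-adjacent to $a$, let $w$ have the most common neighbors with $a$. Then
\begin{itemize}
\item[(a)] $\{a,w\}$ is an even pair{\rm ;}
\item[(b)] contracting $\{a,w\}$ preserves $(*)$, with the new vertex in the role of $a$.
\end{itemize}
\end{Proposition}

\begin{proof}
Call a path from $a$ to $w$ \emph{bad} if it has odd length, at most one chord, and no chord incident with $a$ or $w$. We show that there is no bad path, which proves (a).

Suppose that $Q=q_0q_1\cdots q_\ell$ is bad, where $q_0=a$, $q_\ell=w$ and $\ell\ge3$. Let $P$ be the induced path obtained from $Q$ by taking the chord, if there is one, as a shortcut. Then $P$ has the same first and last edges as $Q$. Let $z$ be a common neighbor of $a$ and $w$. It lies outside $Q$, since $q_1\ne q_{\ell-1}$.

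We claim that $z$ is adjacent to both ends of an edge of $P$. The neighbors of $z$ cut $Q$ into segments, one of which has odd length. With $z$ it forms an odd cycle that has at most one chord and no chord at $a$. By $(*)$, this segment is a single edge. If it is an edge of $P$, the claim holds. Otherwise one of its ends $q_k$ lies strictly between the ends of the chord. Then $q_0\cdots q_k$ and $q_k\cdots q_\ell$ are induced paths, and one of them has odd length. By Lemma~\ref{path}, $z$ is adjacent to every vertex of that path, and in particular to both ends of the first or the last edge of $P$. This proves the claim.

By Lemma~\ref{path} again, $z$ is adjacent to every vertex of $P$. So the third vertex of $P$, which is not adjacent to $a$, is adjacent to all common neighbors of $a$ and $w$. It is also adjacent to $q_1$, a neighbor of $a$ but not of $w$. This contradicts the choice of $w$.

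For (b), suppose that a cycle $Z$ violates $(*)$ after the contraction. It must pass through the new vertex. The two neighbors of that vertex on $Z$ are the only vertices of $Z$ adjacent in $H$ to $a$ or $w$. If one of $a,w$ is adjacent to both, then substituting it for the new vertex gives a cycle violating $(*)$ in $H$. Otherwise $Z$ opens up into a bad path. Neither is possible.
\end{proof}

\begin{Theorem}\label{thm:meyniel}
If $G$ is a Meyniel graph, then $I_G$ has a squarefree quadratic initial ideal with respect to a reverse lexicographic order.
\end{Theorem}

\begin{proof}
At each state, select a free vertex that has the most common neighbors with $a$ in $H(A,D)$. The graph $H(\emptyset,\emptyset)$ is $G$ together with the isolated vertex $a$, so it satisfies $(*)$. Rejection clearly preserves $(*)$, and acceptance does so by Proposition~\ref{hertz}(b). Hence the rule is even by Proposition~\ref{hertz}(a), and Theorem~\ref{criterion} applies.
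\end{proof}

\section{Quadratic Gr\"obner bases for perfectly orderable graphs and clique separable graphs}

A graph is \emph{perfectly orderable} if it has a \emph{perfect ordering}, that is, a vertex ordering $<$ along which greedy coloring is optimal on every induced subgraph. Such an ordering satisfies the following condition, since otherwise greedy coloring would use three colors on a path:
\begin{itemize}
\item[$(**)$] If $q_0q_1q_2q_3$ is an induced path and $q_0<q_1$, then $q_2<q_3$.
\end{itemize}
Chv\'atal \cite{Chv} proved the converse, which we do not need. Propagating $(**)$ along a path, as we do below, is a known way of finding even pairs; see \cite{HdW,Mey}.

\begin{Theorem}\label{thm:po}
Suppose that the ordering $1<\dots<n$ satisfies $(**)$, as every perfect ordering does. Put $x_S<x_T$ if $\min(S\sd T)\in S$. Then the initial ideal of $I_G$ with respect to the resulting reverse lexicographic order is squarefree quadratic.
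\end{Theorem}

\begin{proof}
At each state, select the least free vertex. Two stable sets whose runs pass through the same state agree on all vertices that are not free there. So the runs of $S$ and $T$ part at $\min(S\sd T)$, and $<_{\rm rev}$ is the order in the statement. By Theorem~\ref{criterion}, it remains to show that the rule is even.

Suppose that $a\,q_1\cdots q_\ell$ is an induced path of odd length in $H(A,D)$, where $q_\ell$ is the selected vertex. Then $\ell\ge3$, and $q_2,\dots,q_\ell$ are free. The vertex $q_1$ was free until one of its neighbors $q_0\in A$ was accepted, so $q_0<q_1$. The path $q_0q_1\cdots q_\ell$ is induced in $G$. Hence $(**)$ gives in turn $q_2<q_3,\ \dots,\ q_{\ell-1}<q_\ell$. This is impossible, as $q_\ell$ is the least free vertex.
\end{proof}

This is the same monomial order as in \cite[Theorem~3.1]{OST}.

We say that $G$ is obtained by \emph{gluing} $G_1=G[V_1]$ and $G_2=G[V_2]$ \emph{along a clique} if $G=G_1\cup G_2$ and $C=V_1\cap V_2$ is a clique, possibly empty. The next result is due to Engstr\"om and Nor\'en. The proof below is a direct version of Sullivant's argument for toric fiber products \cite{Sul}.

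\begin{Proposition}[\cite{EN}]\label{glue}
Let $G$ be obtained by gluing $G_1$ and $G_2$ along a clique. If each $I_{G_i}$ has a squarefree quadratic initial ideal, then so does $I_G$.
\end{Proposition}

\begin{proof}
Let $<_i$ be the given monomial order for $G_i$, and let $\varphi_i$ be the ring homomorphism $x_S\mapsto x_{S\cap V_i}$. Number the stable sets of $G_i$ by distinct positive integers, and let $n_i(S)$ be the number given to $S\cap V_i$. Let $\wt(u)$ be the sum of $n_1(S)n_2(S)$ over the members $S$ of $u$. We order monomials $u$ by comparing first $\varphi_1(u)$ under $<_1$, then $\varphi_2(u)$ under $<_2$, and then $\wt(u)$. Any fixed monomial order breaks the remaining ties.

Suppose that no quadratic factor of $u$ lies in $\ini(I_G)$. We show that $u$ is determined by its fiber. The least monomial of the fiber has the same property, so it will follow that $u\notin\ini(I_G)$, and hence that $\ini(I_G)$ is quadratic. It is then squarefree, because $x_S^2$ is alone in its fiber.

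First, $\varphi_i(u)$ is least in its fiber, and is therefore determined by $\pi(u)$. If not, $u$ has a factor $x_Sx_T$ such that the fiber of $\varphi_i(x_Sx_T)$ contains a smaller monomial $x_Xx_Y$. A stable set has at most one vertex in $C$, so we may assume that $X\cap C=S\cap C$ and $Y\cap C=T\cap C$. Replacing $S$ and $T$ by the stable sets $X\cup(S\setminus V_i)$ and $Y\cup(T\setminus V_i)$ lowers $\varphi_i$ and preserves $\varphi_{3-i}$ and $\pi$. Thus $x_Sx_T\in\ini(I_G)$, a contradiction.

Next, let $S$ and $T$ be members of $u$ with $S\cap C=T\cap C$. Exchanging their parts in $V_2$ gives two stable sets, preserves $\varphi_1$, $\varphi_2$ and $\pi$, and lowers the weight by
\[
\bigl(n_1(S)-n_1(T)\bigr)\bigl(n_2(S)-n_2(T)\bigr).
\]
So this product is at most $0$. Hence the members of $u$ with a given intersection with $C$ can be listed with $n_1$ weakly increasing and $n_2$ weakly decreasing. This recovers $u$ from $\varphi_1(u)$ and $\varphi_2(u)$.
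\end{proof}

The \emph{clique separable} graphs are built by repeated gluing along cliques from two kinds of pieces. These are the complete multipartite graphs, and the joins of a complete graph with a bipartite graph on at least four vertices.

\begin{Theorem}\label{thm:cs}
If $G$ is clique separable, then $I_G$ has a squarefree quadratic initial ideal.
\end{Theorem}

\begin{proof}
By Theorem~\ref{thm:po} and Proposition~\ref{glue}, it suffices to order each piece so that $(**)$ holds. A complete multipartite graph has no induced path on four vertices, so any ordering works. In a piece of the second kind, every such path lies in the bipartite graph. Hence any ordering that puts one side of the bipartition before the other works.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{Remark}
By Theorems~\ref{thm:meyniel} and~\ref{thm:po} and Proposition~\ref{glue}, $I_G$ has a squarefree quadratic initial ideal whenever $G$ is glued along cliques from Meyniel graphs and perfectly orderable graphs, in any combination. By the decomposition given in \cite[Proposition~3.5]{OST}, this includes the generalized split graphs without antiholes.
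\end{Remark}

\begin{thebibliography}{99}

\bibitem{Ber} M.~E. Bertschi, Perfectly contractile graphs, \emph{J. Combin. Theory Ser. B} \textbf{50} (1990), 222--230.

\bibitem{CELM} K. Cameron, J. Edmonds, B. L\'ev\^eque and F. Maffray, Coloring vertices of a graph or finding a Meyniel obstruction, arXiv:cs/0509023.

\bibitem{Chv} V. Chv\'atal, Perfectly ordered graphs, \emph{Ann. Discrete Math.} \textbf{21} (1984), 63--65.

\bibitem{EN} A. Engstr\"om and P. Nor\'en, Ideals of graph homomorphisms, \emph{Ann. Comb.} \textbf{17} (2013), 71--103.

\bibitem{FV} C.~M.~H. de Figueiredo and K. Vu\v{s}kovi\'c, Recognition of quasi-Meyniel graphs, \emph{Discrete Appl. Math.} \textbf{113} (2001), 255--260.

\bibitem{Her} A. Hertz, A fast algorithm for coloring Meyniel graphs, \emph{J. Combin. Theory Ser. B} \textbf{50} (1990), 231--240.

\bibitem{HdW} A. Hertz and D. de Werra, Perfectly orderable graphs are quasi-parity graphs: a short proof, \emph{Discrete Math.} \textbf{68} (1988), 111--113.

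\bibitem{MOS} K. Matsuda, H. Ohsugi and K. Shibata, Toric rings and ideals of stable set polytopes, arXiv:1603.01850.

\bibitem{Mey} H. Meyniel, A new property of critical imperfect graphs and some consequences, \emph{European J. Combin.} \textbf{8} (1987), 313--316.

\bibitem{OST} H. Ohsugi, K. Shibata and A. Tsuchiya, Perfectly contractile graphs and quadratic toric rings, arXiv:1911.12345.

\bibitem{OT} H. Ohsugi and A. Tsuchiya, Kempe equivalence and quadratic toric rings, arXiv:2303.12824.

\bibitem{OT2} H. Ohsugi and A. Tsuchiya, Minimal counterexamples to the Everett--Reed and Hougardy conjectures, arXiv:2612.39609.

\bibitem{Sul} S. Sullivant, Toric fiber products, \emph{J. Algebra} \textbf{316} (2007), 560--577.

\end{thebibliography}

\end{document}
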